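# Correlation clustering in few rounds: exponential convergence of truncated Pivot, and factor 2+ε in CONGEST

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G=(V,E)$ have $n$ vertices and $m$ edges. The *cost* of a partition of $V$ is the number of edges between clusters plus the number of non-edges inside clusters. Its minimum is $\mathrm{OPT}$. Let $\mathrm{dist}(\mathcal C,\mathcal C')$ count the pairs that are together in exactly one of two clusterings. It bounds the difference of their costs.

Pivot [ACN] orders $V$ uniformly at random. It repeatedly makes the earliest remaining vertex a *pivot* and removes it, with its remaining neighbors, as a cluster. Its output $\mathcal P$ satisfies $\mathbb E\,\mathrm{cost}(\mathcal P)\le 3\,\mathrm{OPT}$.

The algorithm $r$-Pivot of Behnezhad, Charikar, Ma and Tan [BCMT] uses the same order and runs $r$ rounds. In each round, every unsettled vertex that precedes all its unsettled neighbors becomes a pivot. Pivots and their neighbors then become settled. At the end, a non-pivot joins its earliest pivot neighbor, unless it has none or an unsettled neighbor precedes that pivot. In those cases it becomes a singleton. Call the output $\mathcal P_r$.

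### Previous results

The main theorem of [BCMT] is
$$\mathbb E\,\mathrm{cost}(\mathcal P_r)\le \mathbb E\,\mathrm{cost}(\mathcal P)+\frac{8}{2r-1}\,\mathrm{OPT}.$$
It gives a $(3+\varepsilon)$-approximation in $O(1/\varepsilon)$ rounds of sublinear-memory MPC, LOCAL and CONGEST (LOCAL with $O(\log n)$-bit messages). Later work gives the following.

- **Matching Pivot on every instance.** Dalirrooyfard, Makarychev and Mitrović [DMM] obtain extra cost $\varepsilon\,\mathrm{OPT}$ in $O(\log(1/\varepsilon))$ sublinear-memory MPC rounds.
- **Streaming.** One pass suffices for factor $3+\varepsilon$ [CKLPU, CM].
- **Better ratios in other models.** Factor $2.4+\varepsilon$ is known in polylogarithmically many parallel rounds [CHS], and factor 1.876 in $O(1)$ MPC rounds [CLPTYZ]. The cluster LP can be solved approximately in $\mathrm{poly}(1/\varepsilon)$ MPC rounds and yields factor $1.485+\varepsilon$ [C+]. The best sequential ratio is 1.387 [GS].
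- **LOCAL and CONGEST.** I know of no constant-round improvement on [BCMT]. The authors of [CLPTYZ] leave the extension to CONGEST open.

### New results

**Theorem 1.** For every graph and every $r\ge1$,
$$\mathbb E\,\mathrm{dist}(\mathcal P_r,\mathcal P)\le 10\cdot0.9^{r-1}\,\mathbb E\,\mathrm{cost}(\mathcal P),$$
$$\mathbb E\,\mathrm{cost}(\mathcal P_r)\le\Bigl(1+\min\{1/r,\ 10\cdot0.9^{r-1}\}\Bigr)\,\mathbb E\,\mathrm{cost}(\mathcal P).$$

Thus $8/(2r-1)$ is replaced by $\min\{3/r,\,30\cdot0.9^{r-1}\}$, which is smaller for every $r$. Extra cost $\varepsilon\,\mathrm{OPT}$ now takes $O(\log(1/\varepsilon))$ CONGEST rounds instead of $O(1/\varepsilon)$. Exponential decay is the best possible.

**Theorem 2.** For every $r\ge1$ there is a graph with $\mathrm{OPT}>0$ and
$$\mathbb E\,\mathrm{cost}(\mathcal P_r)\ge \mathbb E\,\mathrm{cost}(\mathcal P)+64^{-r-1}\,\mathrm{OPT}.$$
On this graph, if the order is given by independent continuous ranks, every LOCAL algorithm with at most $2r-2$ rounds has expected distance at least $64^{-r-1}\mathrm{OPT}$ from $\mathcal P$.

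The next theorem improves the round complexity of [DMM] exponentially.

**Theorem 3.** Fix $\delta>0$. Let $\varepsilon\le1/10$ and $n\ge 2^{C\log^3(1/\varepsilon)}$, for a suitable $C=C(\delta)$. A clustering at expected distance at most $\varepsilon\,\mathrm{OPT}$ from $\mathcal P$ can be computed in $O(\log\log(1/\varepsilon))$ MPC rounds, with $O(n^\delta)$ space per machine and $O(m)+n\,2^{O(\log^3(1/\varepsilon))}$ total space.

Finally, a different algorithm, with much larger constants, breaks the factor 3 in the distributed models.

**Theorem 4.** A clustering of expected cost at most $(2+\varepsilon)\mathrm{OPT}$ can be computed in $2^{\mathrm{poly}(1/\varepsilon)}$ CONGEST rounds, independent of $n$ and of the degrees, without shared randomness.

These results do not improve the worst-case ratio in MPC or in the sequential model.

In implementations, ranks of $O(\log(n/\varepsilon))$ bits suffice, as in [BCMT]. A tie then has probability at most $\varepsilon/n^2$ and affects fewer than $n^2$ pairs. This adds at most $\varepsilon\,\mathrm{OPT}$ when $\mathrm{OPT}\ge1$. When $\mathrm{OPT}=0$, the Pivot variants are exact for every order.

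## 2. Pivot in continuous time

Generate the order by independent rate-1 exponential clocks, so that each vertex *rings* once. All vertices start *alive*. When an alive vertex rings, it becomes a pivot, and it and its alive neighbors die and form a cluster of $\mathcal P$. Let $p_v$ be the pivot of the cluster of $v$. Let $N_t(v)$ and $N_t[v]$ be the alive parts of the open and closed neighborhoods at time $t$. Unless stated otherwise, quantities at a ring are evaluated just before it.

We use two standard facts about finite Markov chains.

- If a ring of $v$ at time $t$ is charged $f_t(v)\ge0$, determined by the past, then the expected total charge is $\mathbb E\int\sum_{v\text{ unrung}}f_t(v)\,dt$.
- The *drift* of a function $\Phi$ of time and state is its time derivative plus the sum, over unrung $v$, of the change that a ring of $v$ would cause. If $\Phi\ge0$ has drift at most $-\varphi$, then $\mathbb E\int\varphi\,dt\le\Phi_0$ (Dynkin's formula).

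All integrands below grow at most polynomially in $t$ and vanish after the last ring, so they are integrable.

An edge $e=wx$ is alive if both ends are. It dies at rate $h_t(e)=|N_t[w]\cup N_t[x]|$. So for any property that an edge keeps once acquired,
$$\mathbb E\int\sum_{\substack{e\text{ alive, with}\\ \text{the property}}}h_t(e)\,dt=\mathbb E\,\#\{\text{edges that have the property at some time while alive}\}.\tag{1}$$

**Levels.** If the parallel rounds are run to completion, they select the same pivots as Pivot [BFS]. Let $\rho(v)$ be the round in which $v$ is settled. With $\max\emptyset=0$, a pivot $p$ and a non-pivot $u$ satisfy
$$\rho(p)=1+\max\{\rho(v):v\in N(p)\text{ precedes }p\},$$
$$\rho(u)=\min\{\rho(p):p\in N(u)\text{ is a pivot preceding }u\}.\tag{2}$$
Later pivots can be omitted from (2) because they have $\rho(p)>\rho(u)$. Hence $\rho(v)$ is known when $v$ rings.

The *level* of an alive vertex $v$ is $1+\max\{\rho(u):u\in N(v)\text{ has rung}\}$. It never decreases, and it equals $\rho(v)$ if $v$ rings next. The level of an alive edge is the larger level of its ends.

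**Cut edges.** Write an edge cut by $\mathcal P$ as $(u,w)$, where $u$ dies first. It is *created* when $u$ dies. At that moment $u$ has not rung, and $w$ stays alive. Its level is $\rho(p_u)$, which is at least $\rho(u)$.

Let $Z_k$ be the expected number of cut edges of level at least $k$. Each mistake of Pivot arises from exactly one ring in an alive induced path on three vertices. A ring of either end cuts an edge, and a ring of the middle vertex joins a non-edge. Therefore
$$Z_1=\tfrac23\,\mathbb E\,\mathrm{cost}(\mathcal P)\le2\,\mathrm{OPT}.\tag{3}$$

**The future of one cut edge.** Condition on the history up to the creation of $(u,w)$, and restart time at 0. While $w$ is alive, define for $x\in N_t(w)$
$$L^*=|N_t(x)\setminus N[w]|,\qquad S^*=\sum_{y\in N_t(x)\setminus N[w]}\bigl|N_t(y)\setminus(N[w]\cup N[x])\bigr|.$$
These count the alive induced paths $wxy$ and $wxyz$. For a function $f$ of $x$, $t$ and the history, put
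$$\langle f\rangle=\mathbb E\int_0^\infty \mathbf 1[w\text{ alive}]\sum_{x\in N_t(w)}f\;dt .$$
The clock of $u$ is independent of the clocks of the vertices alive at time 0, and it rings before $t$ with probability at most $t$. So if $f\ge0$ depends only on those other clocks,
$$\mathbb E\Bigl[\mathbf 1[u\text{ rings, and later }w\text{ becomes a pivot}]\sum_{x\ne w:\ p_x=w}f\Bigr]\le\langle tf\rangle,\tag{4}$$
where $f$ on the left is evaluated at the ring of $w$.

**Lemma 5.** $\langle1\rangle\le1$, $\ \langle tL^*\rangle\le1$, and $\langle t^2S^*\rangle\le1$.

*Proof.* We apply Dynkin's formula three times.

The vertex $w$ dies at rate at least $|N_t(w)|$. Taking $\Phi=\mathbf 1[w\text{ alive}]$ gives $\langle1\rangle\le1$.

An alive edge $wx$ dies at rate at least $L^*$. Taking $\Phi$ to be $t$ times the number of these edges gives $\langle tL^*\rangle\le\langle1\rangle$.

An alive induced path $wxy$ is destroyed by any ring in $N_t(x)\setminus N[w]$ or in the disjoint set $N_t(y)\setminus(N[w]\cup N[x])$. Summed over $y$, these rates total $(L^*)^2+S^*$. Taking $\Phi$ to be $t^2$ times the number of these paths gives
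$$\langle t^2S^*\rangle\le\langle 2tL^*-(tL^*)^2\rangle\le\langle1\rangle.\qquad∎$$

## 3. Proof of Theorem 1

Lemma 6 shows that the expected number of edges does not grow from one level to the next. This break-even bound is related to the query-path counts of [YYI, DMM] and yields only a $1/r$ rate. The new step, Lemma 7, shows that a constant fraction is lost whenever levels are skipped. Induced paths also supply a constant-factor gain in [FN], in a different argument about paths of length $\Theta(\log n)$.

When a dead vertex $u$ rings, it *hits* every alive edge with an end in $N(u)$. A hit changes the level of the edge from $\ell$ to $\max\{\ell,\rho(u)+1\}$. Levels of alive edges change in no other way. The hit is a *$j$-jump* if $\ell<j\le\rho(u)$. Define:

- $J_j$, the expected number of $j$-jumps;
- $B_k$, the expected number of edges that reach level at least $k$ while alive;
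- $I_k=\mathbb E\int\sum_e c_t(e)\,dt$, summed over alive edges of level at least $k$, where $c_t(wx)=|N_t[w]\cap N_t[x]|$.

**Lemma 6.** For $k\ge1$, the expected number of hits by vertices $u$ with $\rho(u)\ge k$ is at most $Z_k$. Moreover,
$$Z_k+I_k\le B_k,\qquad B_{k+1}\le Z_k,\qquad \sum_{j>k}B_j\le Z_k+\sum_{j>k}J_j .$$

*Proof.* If $u$ hits $wx$ with $w\in N(u)$, then $(u,w)$ is a cut edge of level at least $\rho(u)$. Each cut edge accounts for at most $\langle1\rangle\le1$ hits in expectation. This proves the first claim and $B_{k+1}\le Z_k$.

A ring of an alive vertex $w$ creates $|N_t[x]\setminus N_t[w]|$ cut edges at each $x\in N_t(w)$. Charge them to $wx$, whose level is at least theirs. An edge $e$ is charged at total rate $h_t(e)-c_t(e)$. So (1) gives $Z_k\le B_k-I_k$.

Finally, suppose an edge reaches level at least $j>k$, and consider the first hit that takes it there, made by $u$. Either this hit is a $j$-jump, or $j=\rho(u)+1$. In the second case $\rho(u)\ge k$ and the hit determines $j$. Summing over edges and $j$ proves the last inequality. ∎

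**Lemma 7.** For $j\ge2$, $\ J_j\le\frac12Z_j+0.35\,Z_{j-1}$.

*Proof.* Call a vertex *low* if it is alive and has level below $j$. The set of low vertices only shrinks. Call $x$ *armed* if it is dead, has not rung, and all its pivot neighbors so far have $\rho\ge j$. By (2), only armed vertices cause $j$-jumps. A vertex becomes armed only when it dies, and only if $\rho(p_x)\ge j$.

*Step 1: the jumps caused by one armed vertex $x$.* Let $Y$ be the current set of low neighbors of $x$. For $y\in Y$, let $b(y)$ count the low neighbors of $y$ outside $N(x)$. Put
$$L=|Y|,\qquad S=\sum_{y\in Y}b(y),\qquad F=(LS/3)^{1/3}.$$
None of these ever increases. A ring of $x$ causes at most $S+L^2/2$ $j$-jumps. We keep track of two disjoint kinds of rings.

- A ring of any of the $L$ vertices of $Y$ creates a pivot neighbor with $\rho<j$, and so disarms $x$.
- A ring of a low vertex $z\notin N(x)$ removes $N(z)\cap Y$ from $Y$. Summed over $z$, the decreases of $L$ total at least $S$. The decreases of $S$ total at least $\sum_y b(y)^2$.

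So, while $x$ is armed, $\mathbf 1[\text{armed}]\,L$ has drift at most $-(L^2+S)$.

Suppose $S>0$. The function $F$ is concave in $(L,S)$, and $\sum_yb(y)^2\ge S^2/L$. Hence $\mathbf 1[\text{armed}]\,F$ has drift at most
$$-F\Bigl(L+\frac S{3L}+\frac S{3L}\Bigr)\le-3F\Bigl(\frac{S^2}{9L}\Bigr)^{1/3}=-S,$$
by AM–GM. The bound $-S$ is trivial when $S=0$.

Thus $\mathbf 1[\text{armed}]\,(L+F)/2$ has drift at most $-(S+L^2/2)$ while $x$ is armed. The expected number of $j$-jumps caused by $x$ is therefore at most $(L+F)/2$, evaluated just after $x$ dies.

*Step 2: summing over $x$.* The initial $L$ is at most the number of cut edges $(x,y)$, all of which have level at least $j$. So these values sum to at most $Z_j$ in expectation.

For $F$, let $w=p_x$. Since $\rho(w)\ge j\ge2$, some neighbor $u$ of $w$ with $\rho(u)\ge j-1$ rang before $w$. Then $(u,w)$ is a cut edge of level at least $j-1$. The ring of $w$ kills $N[w]$, so the initial values satisfy $L\le L^*$ and $S\le S^*$. By (4), AM–GM and Lemma 5, the expected total of $F$ attributed to one such cut edge is at most
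$$\bigl\langle t\,(L^*S^*/3)^{1/3}\bigr\rangle\le3^{-1/3}\Bigl\langle\frac{1+tL^*+t^2S^*}{3}\Bigr\rangle\le3^{-1/3}<0.7 .$$
So the initial values of $F$ sum to at most $0.7\,Z_{j-1}$ in expectation. ∎

**Exponential decay.** Let $T_k=\sum_{j\ge k}Z_j$, a finite sum. Lemmas 6 and 7 give
$$T_{k+1}\le\sum_{j>k}B_j\le(T_k-T_{k+1})+\tfrac12T_{k+1}+0.35\,T_k .$$
Hence $T_{k+1}\le0.9\,T_k$. In particular $T_1=Z_1+T_2\le Z_1+0.9\,T_1$, so $T_1\le10Z_1$ and
$$Z_r\le10\cdot0.9^{r-1}Z_1.\tag{5}$$

**From levels to clusterings.** A non-pivot $v$ joins $p_v$ in $\mathcal P_r$ exactly when $p_v$ and all neighbors of $v$ preceding $p_v$ are settled within $r$ rounds. Otherwise $v$ is a singleton, and we call it *detached*. Equivalently, $v$ is detached when, at the ring of $p_v$, either $p_v$ has level at least $r+1$ or $v$ has level at least $r+2$. The clustering $\mathcal P_r$ is $\mathcal P$ with the detached vertices made singletons.

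When a pivot $p$ rings, charge the separated pairs of its cluster as follows.

- If $p$ has level at least $r+1$, all pairs are separated. Charge $|N_t[p]|/2$ to each alive edge $pv$.
- Otherwise, charge $|N_t[p]|$ to $pv$ for each detached $v$ in the cluster.

Only edges of level at least $r+1$ are charged. For such an edge, the ring of at least one end falls under the first rule. So it is charged at rate at most $\frac32h_t(e)$, and (1) gives
$$\mathbb E\,\mathrm{dist}(\mathcal P_r,\mathcal P)\le\tfrac32B_{r+1}\le\tfrac32Z_r .$$
With (3) and (5), this proves both exponential bounds.

Only separated *edges* increase the cost. Let $X_r$ be their expected number. The same charging, with $c_t(pv)$ in place of $|N_t[p]|$, covers them. Hence
$$X_r\le\tfrac32I_{r+1}\le\tfrac32(Z_r-Z_{r+1}).$$
Since $X_r$ is nonincreasing in $r$, summing gives $rX_r\le\frac32Z_1=\mathbb E\,\mathrm{cost}(\mathcal P)$. ∎

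*Remark.* If some vertex is unsettled after $r$ rounds, there is a cut edge of level at least $r$. By (3) and (5), this has probability at most $20\cdot0.9^{r-1}\mathrm{OPT}$. This recovers the Fischer–Noever bound [FN] of $O(\log n)$ rounds for parallel random greedy maximal independent set.

## 4. Proof of Theorem 2

We use geometrically sized layers, as in the lower bound of [FN]. Take cliques $V_1,\dots,V_{2r+1}$ with $|V_i|=2^{2r+2-i}$, and join consecutive cliques completely. Then $0<\mathrm{OPT}\le n^2/2\le8\cdot16^r$.

Let $m_i$ be the first ring time in $V_i$. Each layer is larger than all later layers together, so $m_1<\dots<m_{2r+1}$ has probability at least $4^{-r}$. On this event the pivots lie in the odd layers, and the pivot in $V_{2i-1}$ has $\rho=i$.

For an arbitrary order, $\mathcal P_r=\mathcal P$ unless some pivot has $\rho\ge r+1$. In that case there is one pivot in each odd layer, and their values of $\rho$ run from 1 to $r+1$ monotonically along the layers. The unsettled vertices then form an end layer. This layer is a cluster of $\mathcal P$, and all its vertices ring after the previous pivot. So $\mathcal P_r$ differs from $\mathcal P$ only by splitting this clique into singletons, which costs at least 1. The expected extra cost is thus at least $4^{-r}\ge64^{-r-1}\mathrm{OPT}$.

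For the second claim, condition on $m_2<\dots<m_{2r+1}$, which has probability at least $4^{-r}$. Fix $x\in V_{2r}$ and $y\in V_{2r+1}$. They are together in $\mathcal P$ exactly when $m_2<m_1$, but in $2r-2$ rounds neither sees the ranks in $V_1$.

Put $a=|V_1|$ and $b=n-a\in[3a/4,a]$. Under the conditioning, $m_2$ is exponential with rate $b$. So the algorithm errs on $\{x,y\}$ with conditional probability at least
$$\mathbb E\bigl[e^{-am_2}(1-e^{-am_2})\bigr]=\frac{ab}{(a+b)(2a+b)}\ge\frac18 .$$
Its expected distance is at least $4^{-r}/8\ge64^{-r-1}\mathrm{OPT}$. ∎

## 5. Proof of Theorem 3

As in [CM, DMM], each vertex keeps only its earliest neighbors. This can hide the later pivots used in Lemma 7, so we need a different contraction argument.

**Algorithm.** Let $K\ge8$ and $R=\lceil6\ln^2K\rceil$. Let $\Gamma(v)$ consist of the $K$ earliest neighbors that precede $v$, or all of them if there are fewer. Put $M_0=\emptyset$. Call $u$ *$i$-covered* if $\Gamma(u)\cap M_i\ne\emptyset$, and let
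$$M_{i+1}=\{v:|\Gamma(v)|<K\text{ and every vertex of }\Gamma(v)\text{ is }i\text{-covered}\}.$$
By induction, $M_i$ contains only pivots of $\mathcal P$.

Each $p\in M_{R+1}$ starts a cluster. A vertex $v$ joins $p\in\Gamma(v)\cap M_{R+1}$ if all earlier vertices of $\Gamma(v)$ are $R$-covered. This forces $p=p_v$. All other vertices are singletons.

The lists are built by sorting, which takes $O(1)$ MPC rounds [GSZ]. The output of $v$ depends only on its ball of radius $O(R)$ in the digraph $v\to\Gamma(v)$. This ball has size $K^{O(R)}$. Repeatedly doubling the radius collects all balls in $O(\log R)$ rounds.

**Analysis.** Call a cut edge $(u,w)$ *$i$-bad* unless $p_u\in\Gamma(u)\cap M_i$. This is known when the edge is created. Let $W_i$ be the expected number of $i$-bad cut edges, so $W_0=Z_1$.

An alive vertex $w$ is *full* if at least $K$ of its neighbors have rung. It is *$i$-blocked* if it is full or has a rung neighbor $u$ with $(u,w)$ $i$-bad. A pivot that is not $i$-blocked when it rings lies in $M_{i+1}$.

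An alive edge with a full end has been hit at least $K$ times. By Lemma 6, the expected number of such edges is at most $Z_1/K$.

**Lemma 8.** With $\theta=1/(3\ln K)$, we have $W_{i+1}\le(1-\theta/2)W_i+Z_1/K$.

*Proof.* Let a ring of $w$ create an $(i+1)$-bad cut edge $(x,y)$. If $w$ or $x$ is full, charge it to $wx$. By (1), these charges total at most $Z_1/K$ in expectation.

Otherwise $w\in\Gamma(x)$, so $w\notin M_{i+1}$. Then $w$ has a rung neighbor $u$ with $(u,w)$ $i$-bad, and we charge $(u,w)$. It suffices to show that each cut edge receives expected charge at most $1-\theta/2$.

Restart time at the creation of $(u,w)$. Let $d_t=|N_t(w)|$; we may assume $d_0\ge1$. Let $T$ be the first time at which $w$ dies or $K$ vertices of $N_0(w)$ have rung. Then $\mathbb ET\le2K/d_0$. Indeed, if $d_0\ge2K$, these neighbors ring at total rate at least $d_0/2$ until $T$. Otherwise $\mathbb ET\le1$ suffices.

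An edge $wx$ dies at rate at least $d_t+L^*$. By (4) and Dynkin's formula for $t\,d_t\,\mathbf 1[t<T]$, the expected charge is at most
$$\langle tL^*\,\mathbf 1[t<T]\rangle\le\mathbb E\int_0^T(d_t-td_t^2)\,dt .$$
We have $\mathbb E\int_0^Td_t\,dt\le\langle1\rangle\le1$, and
$$\theta d_t-td_t^2\le\min\Bigl\{\theta d_0,\frac{\theta^2}{4t}\Bigr\}\le\frac{2\theta^2}{4t+\theta/d_0}.$$
Integrating and using Jensen's inequality bounds the charge by
$$1-\theta+\frac{\theta^2}2\ln\Bigl(1+\frac{8K}\theta\Bigr)\le1-\frac\theta2,$$
because $1+24K\ln K\le K^3$ for $K\ge8$. ∎

Iterating gives $W_R\le(1+6\ln K)Z_1/K$. Each cut edge causes at most one hit in expectation. So at most $W_R+Z_1/K$ edges, in expectation, have an $R$-blocked end while alive.

A non-pivot $v$ joins $p_v$ unless one of the two is $R$-blocked when $p_v$ rings. If it fails to join, charge $|N_t[p_v]|$ to the edge $vp_v$. This covers all separated pairs and charges each edge at rate at most $2h_t(e)$. By (1) and (3), the expected distance is at most
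$$2(W_R+Z_1/K)\le\frac{8+24\ln K}{K}\,\mathrm{OPT}.$$
Take $K=\Theta(\varepsilon^{-1}\log(1/\varepsilon))$. Then $\log R=O(\log\log(1/\varepsilon))$ and $K^{O(R)}=2^{O(\log^3(1/\varepsilon))}$. ∎

## 6. Proof of Theorem 4

Local search by cluster insertion, and the factor-2 argument behind (6), come from [CLPTYZ]. Lemma 9 uses the sample-and-guess method of [GGR], as [CLPTYZ] does. The new part is to carry out the search with short messages between neighbors, in random connected cells and without preclustering.

Assume $\varepsilon\le1/10$. We prove the ratio $2+O(\varepsilon)$; rescaling $\varepsilon$ gives the theorem. Set
$$\eta=\frac\varepsilon{20},\qquad\gamma=\frac{\varepsilon\eta}8,\qquad q=\Bigl\lceil\log_{4/3}\frac1\gamma\Bigr\rceil,\qquad\beta=\frac\gamma{4q},\qquad k=\Bigl\lceil\frac{q^2}{\varepsilon^2\gamma}\Bigr\rceil .$$
Write $d(v)=|N[v]|$.

### 6.1 A reference clustering and a gain function

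Start from an optimal clustering and apply the following two operations while possible.

- Split a cluster along a cut of edge density below $1/2$.
- Make $v$ a singleton if its cluster $Q$ has $|Q|\ge2$ and $d(v)>|Q|/\varepsilon$.

Call the result $\mathcal O$. The first operation lowers the cost. The second raises it by at most $|Q|-1\le\varepsilon|N(v)|$, and all edges at $v$ remain cut. Hence $\mathrm{cost}(\mathcal O)\le\mathrm{OPT}+2\varepsilon\,\mathrm{cost}(\mathcal O)$.

In a cluster of $\mathcal O$ of size $s\ge2$, every cut has density at least $1/2$, and every vertex has $s/2\le d(v)\le s/\varepsilon$.

Let $\mathcal C$ be the current clustering, and $\mathcal C(v)$ the cluster of $v$. Put $\sigma_{uv}=1$ for edges and $-1$ for non-edges. For a pair together in $\mathcal C$, put $\kappa_{uv}=-1$ for an edge and $1/2$ for a non-edge. For other pairs put $\kappa_{uv}=0$. Define
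$$g(S)=\sum_{\{u,v\}\subseteq S,\ \mathcal C(u)\ne\mathcal C(v)}\sigma_{uv}+\sum_{u\in S,\ v\notin S}\kappa_{uv}.$$
Making disjoint sets $S_1,S_2,\dots$ into new clusters lowers the cost by at least $\sum_ig(S_i)$, since each newly separated pair is counted once or twice. For the partition $\mathcal O$, each is counted twice, so
$$\sum_{Q\in\mathcal O}g(Q)=\mathrm{cost}(\mathcal C)-\mathrm{cost}(\mathcal O)-\#\{\text{edges cut by }\mathcal O\text{ but not }\mathcal C\}\ge\mathrm{cost}(\mathcal C)-2\,\mathrm{cost}(\mathcal O).\tag{6}$$

We can write $g(S)=\sum_{v\in S}a_v+\sum_{\{u,v\}\subseteq S}b_{uv}$ with $a_v=\sum_u\kappa_{uv}$. Here $b_{uv}$ is $-1$ for non-edges, $1$ for edges cut by $\mathcal C$, and $2$ for other edges. Set $b_{vv}=0$.

For $A\in\mathcal C$ we have $g(A)=0$, and $g(A\setminus\{v\})=a_v$ for $v\in A$. For $v\notin A$, put
$$\mu(v,A)=g(A\cup\{v\})=a_v+\sum_{u\in A}\sigma_{uv}.$$

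### 6.2 One iteration

All the following choices refer to the same $\mathcal C$.

**Cells.** Let $G'$ contain the edges whose ends have $d$-values within a factor $2/\varepsilon$. Mark each $v$ independently with probability $\beta\varepsilon/(2d(v))$. Every closed $G'$-neighborhood contains a mark with probability at most $\beta$.

A *seed* is a connected component of marked vertices in $G'$ with at most $q$ vertices. Its *cell* consists of all $v$ for which the marked vertices of $N_{G'}[v]$ form a nonempty subset of the seed. Cells are disjoint and have spanning trees of depth at most $q$.

**Search in a cell $U$.** Assign each vertex independently and uniformly to one of the chunks $U_1,\dots,U_k$. For each chunk, draw $k^2$ independent uniform samples $y\in U$, each with an independent fair bit $\xi$. Put $v\in U_i$ into the set $S_U$ when
$$a_v+\frac{|U|}{k^2}\sum_{(y,\xi)\text{ drawn for chunk }i}\xi\,b_{vy}>0.\tag{7}$$

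**Options for single vertices.** A vertex $v\notin A$ is *eligible* for $A\in\mathcal C$ if it has at least $|A|/3$ neighbors in $A$ and $\mu(v,A)\ge\varepsilon|A|$. A vertex is *restless* if $a_v>0$ or it is eligible for some cluster. A cluster $A$ is *open* if its restless members and the vertices eligible for it number at most $\varepsilon|A|/2$ in total.

The options of $v$ are:

- to stay, with value 0;
- to become a singleton, with value $a_v$;
- to join an open cluster $A$ for which it is eligible, with value $\mu(v,A)$.

Let $\mu_v\ge0$ be the best value.

**Update.** Each $S_U$ with $g(S_U)>0$ becomes a new cluster. Each vertex with $\mu_v>0$ that lies in no cell takes its best option.

### 6.3 Progress

Write $x^+=\max\{x,0\}$. We first show that the expected decrease in cost is at least
$$\Delta:=\mathbb E\sum_Ug(S_U)^++\frac14\sum_v\mu_v.\tag{8}$$
Perform the update in two stages. First insert the chosen sets $S_U$ and make all moving vertices singletons. This gains at least $\sum_Ug(S_U)^+$, plus $a_v$ for each mover.

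Then add the movers to their targets one at a time. When $v$ joins $A$, the cluster differs from the original $A$ in at most $\varepsilon|A|/2$ movers and in some vertices that lie in cells. Each vertex lies in a cell with probability at most $\beta$. So the expected contribution of $v$ over both stages is at least
$$(1-\beta)\mu_v-\varepsilon|A|/2-\beta|A|\ge\mu_v/4 .$$
A vertex whose best option is to become a singleton contributes at least $(1-\beta)\mu_v$. This proves (8).

**Lemma 9.** For a given cell $U$ and any $H\subseteq U$,
$$\mathbb E\,g(S_U)^+\ge2^{-k^3}\bigl(g(H)-3|U|^2/k\bigr).$$

*Proof.* Put $H_0=H$ and $H_i=(H_{i-1}\setminus U_i)\cup(S_U\cap U_i)$, so $H_k=S_U$. Consider the event that, for every $i$, each bit of chunk $i$ indicates whether its sample lies in $H_{i-1}\setminus U_i$. Given the chunks and samples, exactly one assignment of bits does this. So the event has probability $2^{-k^3}$, and conditioning on it does not change the law of the chunks and samples.

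Under this conditioning, and given the chunks and earlier samples, the left side of (7) is an unbiased estimate of $a_v+\sum_{y\in H_{i-1}\setminus U_i}b_{vy}$. Its standard deviation is at most $2|U|/k$.

The loss $g(H_{i-1})-g(H_i)$ is at most the sum of the absolute estimation errors over $U_i$, plus 2 for each pair inside $U_i$. The total expected loss is therefore at most $2|U|^2/k+|U|^2/k$. ∎

**Lemma 10.** Let $Q\in\mathcal O$ have size $s\ge2$. With probability at least $c_0=\frac14\bigl(\beta\varepsilon^2/(12q)\bigr)^q$, some cell has its seed in $Q$, has size at most $qs/\varepsilon$, and misses at most $2\gamma s$ vertices of $Q$.

*Proof.* Note that $G'[Q]=G[Q]$. Call $T\subseteq Q$ *good* if it is connected, $|T|\le q$, and $|Q\setminus N[T]|\le\gamma s$.

Draw $x_1,\dots,x_q$ independently and uniformly from $Q$, and let $Y_i=Q\cap N[\{x_1,\dots,x_i\}]$. Then $|Y_i|\ge s/2$. By the cut density, at least a third of the vertices of $Y_i$ are adjacent to at least a quarter of $Q\setminus Y_i$. So $x_{i+1}$ is such a vertex with probability at least $1/6$. Hence the drawn set is good with probability at least $6^{-q}$. Each set arises from at most $q^q$ sequences, so there are at least $(s/(6q))^q$ good sets.

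A given good $T$ is exactly the marked part of $Q$ with probability at least $\frac12(\beta\varepsilon^2/(2s))^q$. These events are disjoint and independent of the marks outside $Q$.

Some vertex of $T$ has a marked $G'$-neighbor outside $Q$ with probability at most $q\beta\le1/4$. More than $\gamma s$ vertices of $Q$ have one with probability at most $\beta/\gamma\le1/4$. If neither happens, $T$ is a seed whose cell is as required. ∎

For $Q\in\mathcal O$, let $\Psi(Q)$ be the expected sum of $g(S_U)^+$ over cells with seed contained in $Q$. Put
$$D(Q)=\sum_{v\in Q}\bigl(|N[v]\triangle\mathcal C(v)|+|N[v]\triangle Q|\bigr),\qquad c=\gamma c_02^{-k^3}.$$
Then $\sum_QD(Q)=2\,\mathrm{cost}(\mathcal C)+2\,\mathrm{cost}(\mathcal O)$.

**Lemma 11.** There are pairwise disjoint, possibly empty, sets $A_Q$ such that every $Q\in\mathcal O$ satisfies
$$g(Q)\le\sum_{v\in Q\cup A_Q}\mu_v+3\varepsilon D(Q)+\Psi(Q)/c .$$

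*Proof.* Let $s=|Q|$ and $D=D(Q)$. Take $A_Q=\emptyset$ except in Case 2. If $Q=\{v\}$, then $g(Q)=a_v\le\mu_v$. So assume $s\ge2$.

*Case 1: $D>\eta s^2$.* Put $\hat g=g(Q)-\sum_{v\in Q}a_v^+\le s^2$. Since $a_v^+\le\mu_v$, we are done if $\hat g\le\varepsilon\eta s^2$.

Otherwise $\hat g>8\gamma s^2$. For a cell $U$ as in Lemma 10,
$$g(Q\cap U)\ge\hat g-2s|Q\setminus U|\ge4\gamma s^2,\qquad 3|U|^2/k\le3\gamma s^2 .$$
Lemmas 9 and 10 now give $\Psi(Q)\ge cs^2\ge c\hat g$.

*Case 2: $D\le\eta s^2$.* By averaging, some $v\in Q$ has a cluster $A=\mathcal C(v)$ with $|A\triangle Q|\le D/s\le\eta s$. Set $A_Q=A$. Most of $A$ lies in $Q$, so different $Q$ receive different clusters.

If $A=Q$, then $g(Q)=0$. Otherwise $s\ge1/\eta\ge200$. Expanding the quadratic function $g$ around $A$ gives
$$g(Q)\le\sum_{v\in A\setminus Q}a_v+\sum_{v\in Q\setminus A}\mu(v,A)+|A\triangle Q|^2.\tag{9}$$

We check that $A$ is open by counting three groups.

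- At most $\eta s$ vertices lie in $A\triangle Q$.
- A vertex outside $A\cup Q$ that is eligible for $A$ has at least $|A|/3-\eta s\ge s/4$ neighbors in $Q$. There are at most $4D/s\le4\eta s$ of these.
- Let $v\in A\cap Q$ be restless. Both $a_v$ and every $\mu(v,A')$ are at most $|N[v]\triangle A|-|N(v)\cap A|$, so this difference is positive. The two terms sum to at least $|A|-1$, so $|N[v]\triangle A|\ge s/3$. There are at most $3\eta s$ of these.

The total is at most $8\eta s\le\varepsilon|A|/2$, so $A$ is open.

Each $v\in Q\setminus A$ has at least $(s-1)/2-\eta s\ge|A|/3$ neighbors in $A$. So either joining $A$ is an option for $v$, or $\mu(v,A)<\varepsilon|A|$. In both cases $\mu(v,A)\le\mu_v+\varepsilon|A|$. Substituting in (9), the terms other than the $\mu_v$ total at most $(\varepsilon|A|+\eta s)D/s\le3\varepsilon D$. ∎

Sum Lemma 11 over $Q$, and use (6) and $c\le1/8$. This gives
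$$\Delta\ge c\,\bigl[(1-6\varepsilon)\,\mathrm{cost}(\mathcal C)-(2+6\varepsilon)\,\mathrm{cost}(\mathcal O)\bigr].$$
Let $x_i$ be the expected cost after $i$ iterations minus $\frac{2+6\varepsilon}{1-6\varepsilon}\mathrm{cost}(\mathcal O)$. Then $x_{i+1}\le(1-c(1-6\varepsilon))\,x_i$.

Start from $\mathcal P_1$, whose expected cost is $O(\mathrm{OPT})$ by Theorem 1. After $O(c^{-1}\log(1/\varepsilon))=2^{\mathrm{poly}(1/\varepsilon)}$ iterations, the expected cost is at most $(2+O(\varepsilon))\mathrm{OPT}$.

### 6.4 Implementation

Clusters may become disconnected, so each keeps a communication tree in $G$ that contains its members.

- Initial clusters use the star of their pivot, and a new singleton uses the trivial tree.
- A new cluster $S_U$ uses the tree of its cell.
- A vertex joining $A$ attaches to a neighbor that was in $A$, unless it is already in the tree.
- Departing vertices remain in the tree as relays.

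A cluster is named by its root and the iteration that created it. After $i$ iterations, each tree has depth at most $q+i$, and each edge lies in at most $2i+1$ trees. So all clusters can compute and broadcast sums simultaneously in $\mathrm{poly}(q,i)$ rounds.

Once neighbors exchange cluster names and sizes, $v$ knows $a_v$ and $\mu(v,A)$ for every adjacent cluster $A$. It also knows $b_{vy}$ for any given identifier $y$. To test whether $A$ is open, each eligible vertex notifies one neighbor in $A$, and $A$ sums the counts.

Seeds are found by flooding at most $q+1$ identifiers for $q$ steps. Each cell numbers its vertices along its tree, then draws and broadcasts its $k^3$ samples. Finally,
$$g(S)=\sum_{v\in S}a_v-\binom{|S|}2+\sum_{uv\in E,\ u,v\in S}(b_{uv}+1)$$
is computed by summation along the cell's tree.

Iteration $i$ therefore takes $\mathrm{poly}(k,q,i)$ rounds, and the total is $2^{\mathrm{poly}(1/\varepsilon)}$. ∎
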